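\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prime approximations to points on curves and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider simultaneous rational approximation on analytic submanifolds of $\R^n$ not contained in a hyperplane, with the denominator and all $n$ numerators prime. We show that almost every point of a curve has such approximations with any exponent below $1/(2n-1)$. In dimension at least two we obtain the optimal exponent $1/n$ under a mild geometric condition.
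\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, $\tau>0$ and $\bm\beta\in\R^n$ be fixed. Given $\bm\alpha\in\R_{>0}^n$, we ask whether the inequalities
\begin{equation}\label{main}
0<p_0\alpha_i-p_i-\beta_i<p_0^{-\tau},\qquad 1\leq i\leq n,
\end{equation}
have infinitely many solutions in \emph{primes} $p_0,\ldots,p_n$. A volume computation predicts about $Q^{1-n\tau}(\log Q)^{-n-1}$ solutions with $p_0\asymp Q$, so the answer should usually be positive for $\tau<1/n$, the exponent in Dirichlet's theorem. Linear relations can spoil this. If $\alpha_2=2\alpha_1$ and $\bm\beta=\bm 0$, for instance, then a large solution would have $p_2=2p_1$. Non-linear relations should be harmless. Let us call a connected real analytic submanifold $\cM\subseteq\R_{>0}^n$ \emph{non-degenerate} if it is not contained in an affine hyperplane. One expects that for every $\tau<1/n$ the system \eqref{main} has infinitely many prime solutions at almost all points of such a manifold. No exponent larger than $1/n$ is possible for $\bm\beta=\bm 0$, even in integers, by the theorem of Kleinbock and Margulis \cite{KM}.

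When the coordinates of $\bm\alpha$ vary independently, approximation with prime numerators and denominators is well understood, see \cite[Chapter 6]{Ha} and \cite{Jo}. The case of dependent coordinates was taken up by Harman and Jones \cite{HJ}, who reached exponents below $1/6$ on the planar curves $(\alpha,\alpha^\lambda)$, $\lambda>1$. Baier and Ghosh \cite{BG} studied lines through the origin, where the denominator and only one of the numerators are required to be prime. As far as we know, for non-degenerate curves in $\R^n$ with $n\geq 3$ the problem has remained open even with $p_0^{-\tau}$ replaced by $1$. There is then a single real parameter to average over, and it has to produce $n+1$ primes at once.

Our first result gives prime solutions, with a power saving, on all non-degenerate curves in all dimensions.

\begin{theorem}\label{thm1}
Let $\cM\subseteq\R_{>0}^n$ be a non-degenerate curve, and let
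$$0<\tau<\frac{1}{2n-1}.$$
Then for almost all $\bm\alpha\in\cM$ the system \eqref{main} has infinitely many solutions in primes.
\end{theorem}

In the plane this replaces the exponent $1/6$ of \cite{HJ} by $1/3$. Applied to the curve $(\alpha,\ldots,\alpha^n)$, it shows that for almost all $\alpha>0$ and every $n$ there are infinitely many primes $p$ for which
$$\lfloor\alpha p\rfloor,\ \lfloor\alpha^2p\rfloor,\ \ldots,\ \lfloor\alpha^np\rfloor$$
are all prime.

The exponent in Theorem \ref{thm1} falls short of the expected value $1/n$ by a factor less than two, and we are not able to close this gap for curves. The loss is caused only by curves, in the following sense. Let $\ell(\cM)$ be the largest integer $\ell$ for which there are linearly independent affine-linear functions $L_0,\ldots,L_\ell$ on $\R^n$ such that the map $(L_1/L_0,\ldots,L_\ell/L_0)$ has rank at most one on $\cM$. Thus $\ell(\cM)$ is the largest dimension of a projective space in which a linear projection of $\cM$ is a curve. Completing $L_0,\ldots,L_\ell$ to a basis shows that
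$$1\leq\ell(\cM)\leq n+1-\dim\cM.$$

\begin{theorem}\label{thm2}
Let $\cM\subseteq\R_{>0}^n$ be non-degenerate of dimension $1\leq m<n$, and let
\begin{equation}\label{cond}
0<\tau<\min\Big(\frac1n,\frac{1}{2\ell(\cM)-1}\Big).
\end{equation}
Then for almost all $\bm\alpha\in\cM$ the system \eqref{main} has infinitely many solutions in primes.
\end{theorem}

This contains Theorem \ref{thm1}, and the exponent is best possible whenever $\ell(\cM)\leq(n+1)/2$. That condition can hold for surfaces of arbitrarily large codimension. For example, let $\cM$ be parametrized by all non-constant monomials of degree at most $d\geq2$ in $m\geq 2$ variables. Functions $L_0,\ldots,L_\ell$ as above remain linearly independent on a line segment transversal to the fibres of their ratios. Hence $\ell(\cM)\leq d\leq (n+1)/2$, and every $\tau<1/n$ is admissible.

The proof also gives a lower bound of the expected order for the number of prime points near $\cM$.

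\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, for large $Q$ there are
$$\gg\frac{Q^{m+1-(n-m)\tau}}{(\log Q)^{n+1}}$$
tuples of primes with $Q\leq p_0\leq 2Q$ for which $(p_1/p_0,\ldots,p_n/p_0)$ is within $Q^{-1-\tau}$ of $\cM$ in the maximum norm.
\end{theorem}

As in Beresnevich's work \cite{Be} on rational points near manifolds, we cover the $Q^{-\tau}$-neighbourhood of the cone over $\cM$ by flat plates of diameter about $H=Q^{(1-\tau)/2}$. Condition \eqref{cond} ensures that a typical plate has many integral vectors parallel to each coordinate hyperplane. Shifting by these vectors and applying the Cauchy--Schwarz inequality, in the manner of Green and Tao \cite{GT2}, removes all primes but one. What remains is a box norm of the von Mangoldt function. Its steps run through progressions that may have only $Q^{\eps}$ elements, and nothing is known about an individual norm of this kind. The progressions change with the plate, however. We show that those coming from boundedly many independent plates add up to a well distributed subset of an interval of length $\asymp H$. The concatenation theorem of Tao and Ziegler \cite{TZ1} and a transference argument then lead to ordinary Gowers norms on such intervals. Since $H>Q^{1/3}$, these are covered by the work of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}.

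Concatenation and transference were first combined by Tao and Ziegler \cite{TZ2} to count polynomial patterns in the primes. For the use of Gowers norms in \emph{linear} inequalities of fixed width in prime variables, see Walker \cite{Wa}.

\section{Lattices, sieve weights and box norms}\label{sec2}

Throughout, $\eps>0$ is small and fixed, and $o(1)$ refers to $Q\to\infty$. We write $|\bm x|$ for the maximum norm, $|S|$ for the measure of a set, and $\|\xi\|$ for the distance from $\xi\in\R$ to $\Z$. A random integer $a$ is called \emph{diffuse} if $a\ll Q$, and $a$ lies in any given residue class modulo any $q\leq Q^{\eps/2}$ with probability $O(1/q)$. Adding an independent random integer of size $O(Q)$ preserves this property.

For a symmetric convex body $\cC\subseteq\R^d$ of diameter $O(Q)$ put
$$\cC^*(\bm k)=\sup_{\bm v\in\cC}|\bm k\cdot\bm v|.$$
We call $\cC$ \emph{full} if $\cC^*(\bm k)\gg Q^\eps$ for all non-zero $\bm k\in\Z^d$.

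\begin{lemma}\label{lattice}
Let $\cC\subseteq\R^d$ be full.

{\rm a)} There are a basis $\bm e_1,\ldots,\bm e_d$ of $\Z^d$ and numbers $M_l\gg Q^\eps$ such that the parallelepiped $\Pi=\{\sum_l t_l\bm e_l:|t_l|\leq M_l\}$ satisfies $\Pi\subseteq\cC\subseteq O(1)\Pi$.

{\rm b)} Let $\mathcal K$ be a convex subset of a translate of $O(1)\cC$, and let $q\leq Q^\eps$. Each coset of $q\Z^d$ in $\Z^d$ has
$$q^{-d}\big(\vol\mathcal K+O(qQ^{-\eps}\vol\cC)\big)$$
points in $\mathcal K$.

{\rm c)} Fix $0<\kappa\leq1$, and let $\bm h=\sum_l m_l\bm e_l$ with independent uniformly distributed integers $|m_l|\leq\kappa M_l$. Then each coordinate of $\bm h$ is diffuse, and for $\bm\xi\in\R^d$ we have
$$\E\, e^{2\pi i\bm\xi\cdot\bm h}\ll_\kappa\Big(1+\min_{\bm k\in\bm\xi+\Z^d}\cC^*(\bm k)\Big)^{-1}.$$
\end{lemma}

\textbf{Proof.} a) By Mahler's transference theorem, all successive minima of $\cC$ are $O(Q^{-\eps})$. Take a basis of $\Z^d$ whose lengths in the norm defined by $\cC$ are comparable to these minima, and let $1/(dM_l)$ be the length of $\bm e_l$. Then $\Pi\subseteq\cC$, and $\vol\Pi\gg\vol\cC$ by Minkowski's second theorem (see \cite[Chapter VIII]{Ca}). By convexity this forces $\cC\subseteq O(1)\Pi$.

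b) Map $\Pi$ linearly onto the unit cube. Then $q\Z^d$ has a fundamental cell of diameter $O(qQ^{-\eps})$. The cells that meet the boundary of a convex set of bounded diameter have total volume $O(qQ^{-\eps})$.

c) For $q\leq Q^{\eps/2}$ the vector $\bm h$ lies in each class of $(\Z/q\Z)^d$ with probability $O(q^{-d})$, which gives the first claim. Summing geometric series bounds the expectation by $O_\kappa((1+\max_lM_l\|\bm\xi\cdot\bm e_l\|)^{-1})$. There is $\bm k\in\bm\xi+\Z^d$ with $|\bm k\cdot\bm e_l|=\|\bm\xi\cdot\bm e_l\|$ for all $l$, and $\cC^*(\bm k)\ll\max_lM_l|\bm k\cdot\bm e_l|$ by part a).\\

Let $w=w(Q)$ tend to infinity sufficiently slowly, and let $W=\prod_{p\leq w}p$. For $1\leq b\leq W$ with $(b,W)=1$ put $\lambda_b(x)=\frac{\varphi(W)}{W}\log(Wx+b)$ if $Wx+b$ is prime, and $\lambda_b(x)=0$ otherwise. Fix an integer $r$, to be chosen in \eqref{orders}, and a smooth even function $\chi$ supported on $[-1,1]$ with $\chi(0)>0$ and $\int_0^1\chi'(t)^2dt=1$. With $R=Q^{\eps/(10r)}$ define
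$$\nu_b(x)=\frac12+\frac{\varphi(W)\log R}{2W}\Big(\sum_{d\mid Wx+b}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2.$$
Then
\begin{equation}\label{major}
1+\lambda_b(x)\ll_{r,\eps}\nu_b(x)\qquad\text{for } Wx\asymp Q.
\end{equation}
For a tuple $\bm a$ of integers, $\fm_b(\bm a)$ denotes the mean value of the periodic function $x\mapsto\prod_l\nu_b(x+a_l)$.

\begin{lemma}\label{sieve}
{\rm a)} Let $\cC$ and $\mathcal K$ be as in Lemma \ref{lattice}b, and let $\bm a_1,\ldots,\bm a_d$ be tuples of integers of total length at most $r$. Then
$$\sum_{\bm x\in\mathcal K\cap\Z^d}\prod_{j=1}^d\prod_l\nu_{b_j}(x_j+a_{j,l})=\vol\mathcal K\prod_{j=1}^d\fm_{b_j}(\bm a_j)+O(Q^{-\eps/2}\vol\cC).$$

{\rm b)} Let $\bm a$ be a random tuple of at most $r$ integers such that all differences $a_l-a_{l'}$, $l\neq l'$, are diffuse. Then $\E|\fm_b(\bm a)-1|^A=o(1)$ for every fixed $A\geq1$.
\end{lemma}

\textbf{Proof.} a) Opening the squares gives $O(R^{2r})$ terms. Each has a coefficient $O((\log Q)^r)$ and is a congruence condition on $\bm x$ to a modulus at most $R^{2r}$. By Lemma \ref{lattice}b the total error is $O(R^{4r}Q^{-\eps}(\log Q)^r\vol\cC)$.

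b) Two of the $a_l$ coincide with probability $O(Q^{-\eps/2})$. The moments of the divisor function give $\fm_b(\bm a)\ll(\log Q)^{O(1)}$ in all cases, so we may ignore this event. For distinct $a_l$, the Goldston--Y\i ld\i r\i m estimate \cite[Theorem D.3]{GT2} in one variable gives
$$\fm_b(\bm a)=1+O(e^{O(X)}-1)+o(e^{O(X)}),\qquad X=\sum_{l<l'}\ \sum_{\substack{p>w\\ p\mid a_l-a_{l'}}}p^{-1/2}.$$
It remains to show that $\E e^{CX}\leq1+o(1)$ for fixed $C$. By the inequality of arithmetic and geometric means we may consider a single non-zero difference $a$, with a larger $C$. For large $w$ we then have $e^{CX}\leq\sum_{q\mid a,\,(q,W)=1}q^{-1/3}$. The terms $1<q\leq Q^{\eps/2}$ have expectation $\ll\sum_{q>w}q^{-4/3}=o(1)$. The terms $q>Q^{\eps/2}$ contribute $o(1)$ by the divisor bound.\\

Let $G=\Z/N\Z$, with normalized counting measure. All functions on $G$ will be real. Given finite multisets $\cQ_1,\ldots,\cQ_d$ in $G$, the associated \emph{dual function} and \emph{box norm} are defined by
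$$\mathcal Dg(x)=\E_{a_l\in\cQ_l-\cQ_l}\prod_{\bm\omega\in\{0,1\}^d\setminus\{\bm0\}}g(x+\bm\omega\cdot\bm a),\qquad\|g\|_{\cQ_1,\ldots,\cQ_d}^{2^d}=\langle g,\mathcal Dg\rangle.$$
If all $\cQ_l$ are equal to $G$, this is the Gowers norm $\|g\|_{U^d}$. The Gowers--Cauchy--Schwarz inequality states that
\begin{equation}\label{gcs}
\Big|\E_{x\in G}\E_{a_l\in\cQ_l-\cQ_l}\prod_{\bm\omega\in\{0,1\}^d}g_{\bm\omega}(x+\bm\omega\cdot\bm a)\Big|\leq\prod_{\bm\omega}\|g_{\bm\omega}\|_{\cQ_1,\ldots,\cQ_d}.
\end{equation}
A \emph{progression} of rank $d$ is a multiset $\cQ=\{\sum_{l\leq d}m_lv_l:|m_l|\leq M_l\}$ with $v_l\in G$, and $\eta\cQ$ is obtained by replacing each $M_l$ by $\eta M_l$.

\begin{lemma}\label{cited}
{\rm a)} For $d,d'\geq1$ and $\eta>0$ there is $0<\eta'<1$, depending only on $d,d',\eta$, with the following property. Let $(\cQ_1,\ldots,\cQ_d)$ be a random tuple of progressions of rank at most $d'$ in $G$ taking finitely many values, and let $(\cQ_1',\ldots,\cQ_d')$ be an independent copy. If $|g|\leq1$ and $\E\|g\|_{\cQ_1,\ldots,\cQ_d}\geq\eta$, then
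$$\E\|g\|_{(\eta'\cQ_j+\eta'\cQ'_l)_{1\leq j,l\leq d}}\geq\eta'.$$

{\rm b)} Fix $k$, and let $Q^{1/3+\eps}\leq H\leq Q^{1/2}$ and $N=\lceil10H\rceil$. Regard
$$g_{b,z}=(\lambda_b-1)\bm 1_{(z-H,z+H]}$$
as a function on $G$. Then $\|g_{b,z}\|_{U^k}=o(1)$ for all $b$ and all real $z\asymp Q/W$ outside a set of measure $o(Q/W)$.
\end{lemma}

\textbf{Proof.} Part a) is the Bessel inequality for box norms \cite[Theorem 1.24]{TZ1}. It is stated there for uniform averages over a finite index set, and general weights are obtained by repeating indices.

For part b) we use \cite[Theorem 1.3]{MRSTT}. It states that if $X^{1/3+\eps}\leq H\leq X^{1-\eps}$ and $X$ is large in terms of $w$, then the normalized $U^k$-norm of $\frac{\varphi(W)}{W}\Lambda(W\cdot+b)-1$ on $(z,z+H]$ is $o_{w\to\infty}(1)$ for all $z\in[X,2X]$ outside a set of measure $O(X/\log X)$. Since $N>4H+2$, the norm on an interval of length $2H$ is comparable to the norm on $G$. Outside a further set of $z$ of measure $o(Q/W)$, the interval contains at most $HQ^{-1/3}$ integers $x$ for which $Wx+b$ is a proper prime power. These change the norm by $o(1)$.

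\section{Reduction of the problem}\label{sec3}

Let $\cM$ and $\tau$ be as in Theorem \ref{thm2}. Note that $\tau<1/3$, also when $n=2$. We choose $\eps$ small in terms of $n$, $\ell(\cM)$ and $\tau$, and put
$$\delta=\tfrac14Q^{-\tau},\qquad\delta_1=Q^{-\eps}\delta,\qquad H=Q^{-\eps}(Q\delta)^{1/2},\qquad\rho=(\delta/Q)^{1/2},\qquad V=Q\delta^n.$$
Then $H$ is in the range of Lemma \ref{cited}b.

Let $u\mapsto(F_1(u),\ldots,F_n(u))$ be an analytic local parametrization of $\cM$, and write $F=(F_0,\ldots,F_n)$ with $F_0=1$. The functions $F_i$ are positive, and they are linearly independent on every ball. We fix a ball $U\subseteq\R^m$ in a sufficiently small neighbourhood of a given parameter. Implied constants may depend on $\cM$, $U$, $\bm\beta$, $\tau$ and $\eps$ unless we say otherwise.

Let $T(u)\subseteq\R^{n+1}$ be the span of $F(u)$ and its $m$ partial derivatives. We consider the tube, the plate and its slices
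\begin{align*}
\cB(u)&=\{\bm v:|v_0|<Q,\ |v_0F(u)-\bm v|<\delta\},\\
\cP(u)&=\{\bm v:|\bm v|<H,\ \operatorname{dist}(\bm v,T(u))<\delta_1\},\\
\cP_j(u)&=\cP(u)\cap\{v_j=0\},\qquad0\leq j\leq n,
\end{align*}
where each slice is viewed as a body in $\R^n$. The vectors $\partial_l(F/F_j)$ lie in $T(u)\cap\{v_j=0\}$. Hence
\begin{equation}\label{norms}
\begin{split}
\cB(u)^*(\bm k)&\gg\fn(u,\bm k):=\max\big(Q|\bm k\cdot F(u)|,\ \delta|\bm k|\big),\\
\cP_j(u)^*(\bm k)&\gg\fn_j(u,\bm k):=\max\big(H|\nabla(\bm k\cdot F/F_j)(u)|,\ \delta_1|\bm k|\big).
\end{split}
\end{equation}
In $\fn_j$ it is always understood that $k_j=0$. We call $u\in2U$ \emph{regular} if $\fn(u,\bm k)$ and all $\fn_j(u,\bm k)$ are at least $Q^\eps$ for all non-zero integral $\bm k$. Then $\cB(u)$ and all $\cP_j(u)$ are full. So is $\cP(u)$, because a non-zero linear form cannot vanish on two coordinate hyperplanes. Let $\cG$ be the set of regular points of $U$.

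For $i\neq j$ and $\xi\in\R$, let $d_{ij}(u,\xi)$ be the minimum of $\fn_j(u,\bm k)$ over all $\bm k$ with $k_j=0$, $k_i\in\xi+\Z$ and all other coordinates integral.

\begin{prop}\label{prop1}
There is $c>0$ such that the following holds.

{\rm a)} The points of $2U$ that are not regular form a set of measure $O(Q^{-c})$.

{\rm b)} For $i\neq j$ and $\xi\in\R$ we have
$$\int_U(1+d_{ij}(s,\xi))^{-2}\,ds\ll(1+H\|\xi\|)^{-c}.$$
\end{prop}

Put $\theta(\bm x)=\prod_{i=0}^n\log x_i$ if all coordinates of $\bm x\in\Z^{n+1}$ are prime, and $\theta(\bm x)=0$ otherwise. For $f\in\{1,\theta\}$ define
$$\mathcal A_f(\bm y,s)=\frac{1}{\vol(W\cP(s))}\sum_{\bm x\in\Z^{n+1}\cap(\bm y+W\cP(s))}f(\bm x).$$
By Lemma \ref{lattice}b we have $\mathcal A_1(\bm y,s)=1+O(Q^{-\eps})$ for $s\in\cG$. The main work is to prove the following prime number theorem for almost all plates.

\begin{prop}\label{prop2}
Let $(\bm y,s)$ be a random element of $\R^{n+1}\times\cG$. Suppose that for each $i$ we have $y_i\asymp Q$, and the pair $(y_i,s)$ has a density of size $O(1/Q)$. Then
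$$\E|\mathcal A_\theta(\bm y,s)-1|=o(1).$$
\end{prop}

We now deduce the theorems from these two propositions. Fix a smooth $\phi\geq0$ with support in $[1,2]$ and integral $1$, and put
$$\Phi(\bm x,u)=\phi\Big(\frac{x_0}{Q}\Big)\prod_{i=1}^n\phi\Big(\frac{x_0F_i(u)-x_i-\beta_i}{\delta}\Big),\qquad\cN_f(u)=\sum_{\bm x\in\Z^{n+1}}f(\bm x)\Phi(\bm x,u).$$
If $\cN_\theta(u)>0$, then \eqref{main} has a prime solution with $Q\leq p_0\leq2Q$ at the point of $\cM$ corresponding to $u$.

The function $\Phi(\cdot,u)$ has integral $V$. It is supported in a translate of $\cB(u)$, and it is Lipschitz for the norm defined by $\cB(u)$. For regular $u$ we therefore have
\begin{equation}\label{tube}
\cN_1(u)=V(1+O(Q^{-\eps})),\qquad\cN_\theta(u)\leq C_0V.
\end{equation}
The first formula follows from Lemma \ref{lattice}a. The second follows for large $Q$ from Selberg's sieve applied to $x_0\cdots x_n$, for which Lemma \ref{lattice}b supplies the level of distribution $Q^{\eps/4}$. In particular $C_0$ depends only on $n$, $\eps$ and $\phi$, and not on $U$.

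Let $\psi$ be a smooth probability density on the unit ball of $\R^m$, and put $\psi_\rho=\rho^{-m}\psi(\cdot/\rho)$. For $s\in\cG$ define
$$\Psi_s(\bm x)=\int\psi_\rho(u-s)\Phi(\bm x,u)\,du.$$
For fixed $\bm x$ the integrand is supported on a set of diameter $O(\delta/Q)$. We claim that
\begin{equation}\label{flat}
\Psi_s(\bm x+\bm v)-\Psi_s(\bm x)\ll Q^{-\eps/2}\Big(\frac{\delta}{Q\rho}\Big)^m\qquad\text{for }\bm v\in W\cP(s).
\end{equation}
We may assume that $x_0\asymp Q$. Write $\bm v=tF(s)+DF(s)\zeta+O(W\delta_1)$ with $t,\zeta\ll WH$, and put $u'=u+\zeta/x_0$. Then $u'-u\ll WQ^{-\eps}\rho$. For $u=s+O(\rho)$, Taylor's formula gives
$$(x_0+v_0)F(u')-(\bm x+\bm v)=x_0F(u)-\bm x+O\big(WH\rho+W^2H^2/Q+W\delta_1\big).$$
The error is $O(Q^{-\eps/2}\delta)$, so \eqref{flat} follows on substituting $u'$ for $u$ in the integral for $\Psi_s(\bm x+\bm v)$.

Since $Q\rho^2=\delta$, both terms on the left of \eqref{flat} are supported in a fixed translate of a body
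$$\{tF(s)+DF(s)\zeta+\bm e:\ t\ll Q,\ \zeta\ll Q\rho,\ \bm e\ll\delta\}.$$
This body contains $\cP(s)$, so it is full, and its translates have $O(Q(Q\rho)^m\delta^{n-m})$ integral points. Averaging \eqref{flat} over $\bm v$, we obtain
$$\sum_{\bm x}f(\bm x)\Psi_s(\bm x)=\int\Psi_s(\bm y)\mathcal A_f(\bm y,s)\,d\bm y+O(VQ^{-\eps/3}),\qquad f\in\{1,\theta\}.$$
The probability density $\Psi_s(\bm y)/(V|\cG|)$ satisfies the hypothesis of Proposition \ref{prop2}. Indeed, $y_i=y_0F_i(u)+O(1)$, where $y_0$ has density $O(1/Q)$ and is independent of $s$, of $u$ and of the $O(1)$-term. We integrate over $s\in\cG$ and write $\Omega=\bm1_\cG*\psi_\rho$, so that $0\leq\Omega\leq1$ and $\int\Omega=|\cG|$. This gives
\begin{equation}\label{moments}
\int\Omega\,\cN_1=V|\cG|+O(VQ^{-\eps/3}),\qquad\int\Omega\,\cN_\theta=(1+o(1))V|U|.
\end{equation}
Each prime point contributes $O((\delta/Q)^m(\log Q)^{n+1})$ to the second integral. Taking $\bm\beta=\bm0$, we obtain Theorem \ref{thm3}.

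By \eqref{tube} and Proposition \ref{prop1}a, the regular $u$ already account for the first integral in \eqref{moments} up to $O(VQ^{-c'})$, for some $c'>0$. Since $\cN_\theta\ll(\log Q)^{n+1}\cN_1$, the remaining $u$ contribute $o(V)$ to the second integral. As $\Omega$ is supported within $O(\rho)$ of $U$, the upper bound in \eqref{tube} now gives
$$|\{u\in U:\cN_\theta(u)>0\}|\geq|U|/C_0-o(1).$$
Hence the set of $u$ for which \eqref{main} has infinitely many prime solutions occupies a proportion at least $1/C_0$ of every sufficiently small ball $U$. By Lebesgue's density theorem it has full measure. This proves Theorems \ref{thm1} and \ref{thm2}, subject to the two propositions.

\section{Proof of Proposition \ref{prop1}}

A function $f$ is \emph{$(C,a)$-good} on an open set if
\begin{equation}\label{good}
|\{u\in B:|f(u)|<\eta\sup\nolimits_B|f|\}|\leq C\eta^a|B|
\end{equation}
for all balls $B$ in that set and all $\eta>0$. The maximum of the absolute values of finitely many good functions is good, and so is any function comparable to a good one. By \cite[Proposition 3.4]{KM}, all members of a finite-dimensional space of analytic functions are $(C,a)$-good near a given point, with the same $C$ and $a$. We apply this to the span of $1$, the $F_i$ and all minors of the Jacobian matrices of the maps $F/F_j$. We take $U$ so small that \eqref{good} holds for these functions on $3^{n+2}U$.

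\subsection{Integral vectors}
Each of the functions in \eqref{norms} has the shape
$$\max(A_1|Y(u)\bm k|,\ A_2|\bm k|),\qquad\bm k\in\R^d,$$
with $d\in\{n,n+1\}$ and an analytic matrix $Y$. Put $h(u)\bm k=Q^{-2\eps}(A_1Y(u)\bm k,A_2\bm k)$. This is the restriction of an invertible block triangular map to a coordinate subspace.

We use the quantitative non-divergence theorem of Kleinbock and Margulis in the form \cite[Theorem 6.2]{BKM}. Suppose that for all non-zero subgroups $\Gamma\subseteq\Z^d$ the covolume of $h(u)\Gamma$ is a $(C,a)$-good function on $3^d\cdot2U$ whose supremum over $2U$ is $\gg1$. Then the set of $u\in2U$ for which $h(u)\Z^d$ has a non-zero vector of length $O(\eta)$ has measure $O(\eta^a)$. With $\eta=Q^{-\eps}$ this gives part a), once we have checked the two hypotheses.

The covolume is good, because the Pl\"ucker coordinates of $h(u)\Gamma$ are linear combinations of $1$ and the minors of $Y(u)$. Now let $\Gamma$ have rank $e$. Suppose that for every $e$-dimensional subspace $E\subseteq\R^d$ the restriction $Y(u)|_E$ has rank at least $\sigma$ for some $u\in2U$. Then $\sup_u\|\bigwedge^\sigma(Y(u)|_E)\|$ is a positive continuous function on the Grassmannian, and so it is bounded below. Since $\Gamma$ has covolume at least $1$, we get
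\begin{equation}\label{covol}
\sup_{u\in2U}\operatorname{covol}(h(u)\Gamma)\gg Q^{-2\eps e}A_1^\sigma A_2^{e-\sigma}.
\end{equation}

For $\fn$ we may take $\sigma=1$, by the linear independence of the $F_i$. Then $A_1A_2^{e-1}\geq Q\delta^n$, which is a positive power of $Q$ since $\tau<1/n$.

For $\fn_j$ let $\bm k_1,\ldots,\bm k_e$ be a basis of $E$. The functions $F_j,\bm k_1\cdot F,\ldots,\bm k_e\cdot F$ are linearly independent, and the rank of $Y(u)|_E$ is the rank of the map $(\bm k_l\cdot F/F_j)_{l\leq e}$ at $u$. We may therefore always take $\sigma=1$. If $e>\ell(\cM)$, we may take $\sigma=2$, by analyticity. For $e\leq\ell(\cM)$ and for $e>\ell(\cM)$, respectively, the right hand side of \eqref{covol} is
$$\gg Q^{(1-(2\ell(\cM)-1)\tau)/2-O(\eps)}\qquad\text{and}\qquad\gg Q^{1-(n-1)\tau-O(\eps)}.$$
Both exponents are positive by \eqref{cond}. This proves part a).

\subsection{Shifted vectors}
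The following is a quantitative form of the inhomogeneous transference argument of Beresnevich and Velani \cite{BV}. Every vector $\bm k$ in the definition of $d_{ij}(u,\xi)$ satisfies $|\bm k|\geq\|\xi\|$. By linear independence and compactness, the supremum of $\fn_j(\cdot,\bm k)$ is $\gg H\|\xi\|$ on every ball that has its centre in $U$ and the same radius as $U$. Hence this supremum exceeds
$$K=c_0\min(Q^\eps,H\|\xi\|)$$
if $c_0<1/2$ is a sufficiently small constant. We may assume that $K\geq2$, since otherwise part b) is trivial.

Let $S$ be the set of $s\in U$ that are the centre of some ball in $2U$ in which the regular points have less than half the measure. By part a) and the Hardy--Littlewood maximal inequality, $|S|\ll Q^{-c}$. For each $\bm k$ as above put
$$S_{\bm k}=\{s\in U\setminus S:\fn_j(s,\bm k)\leq K^{1/2}\},\qquad S_{\bm k}'=\{u\in2U\text{ regular}:\fn_j(u,\bm k)\leq K\}.$$
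The sets $S'_{\bm k}$ are pairwise disjoint, because the difference of two such vectors is integral and $2K<Q^\eps$.

Every $s\in S_{\bm k}$ is the centre of a ball $B\subseteq2U$ on which the supremum of $\fn_j(\cdot,\bm k)$ is exactly $K$. By \eqref{good} and the definition of $S$,
$$|S_{\bm k}\cap5B|\ll K^{-a/2}|B|\leq2K^{-a/2}|S'_{\bm k}\cap B|.$$
Vitali's covering lemma gives $|S_{\bm k}|\ll K^{-a/2}|S'_{\bm k}|$, and hence $\sum_{\bm k}|S_{\bm k}|\ll K^{-a/2}$. Outside $S$ and the sets $S_{\bm k}$ we have $d_{ij}(s,\xi)>K^{1/2}$. The integral in part b) is therefore
$$\ll K^{-1}+K^{-a/2}+Q^{-c}.$$
Since $H\|\xi\|\leq Q$, this proves part b) after decreasing $c$.

\section{Proof of Proposition \ref{prop2}}

With $c$ as in Proposition \ref{prop1}, let $t\geq2/c$ be a power of two, and put
\begin{equation}\label{orders}
k=2n^t,\qquad r=2^{k+n2^k},\qquad N=\lceil10H\rceil.
\end{equation}
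This fixes the sieve weights of Section \ref{sec2}. Splitting into residue classes modulo $W$, we see that $\mathcal A_\theta(\bm y,s)$ is the average over all tuples $\bm b$ of reduced residues of
$$\frac1{\vol\cP(s)}\sum_{\bm x\in\mathcal X}\prod_{j=0}^n\lambda_{b_j}(x_j),\qquad\mathcal X=\Z^{n+1}\cap(\bm z+\cP(s)),\quad\bm z=\frac{\bm y-\bm b}{W}.$$
We fix $\bm b$ and write $\lambda_j,\nu_j$ for $\lambda_{b_j},\nu_{b_j}$. All estimates will be uniform in $\bm b$. By Lemma \ref{lattice}b and telescoping, it suffices to show for each $i$ that $\E|\Xi|=o(1)$, where
$$\Xi=\frac1{\vol\cP(s)}\sum_{\bm x\in\mathcal X}g(x_i)\prod_{j\neq i}f_j(x_j),\qquad g=g_{b_i,z_i},\quad f_j\in\{1,\lambda_j\}.$$
By \eqref{major} we have $g\ll\nu_i$ and $f_j\ll\nu_j$. In particular $\Xi\ll1$ by Lemma \ref{sieve}.

Fix a small $\kappa>0$. For $s\in\cG$ and $j\neq i$, let $\bm h_j\in\kappa\cP_j(s)$ be independent random vectors as in Lemma \ref{lattice}c, with the bases chosen measurably in $s$. The $j$-th coordinate of $\bm h_j$ vanishes, and its other coordinates are diffuse. Its $i$-th coordinate is uniformly distributed on a progression $\cQ_j(s)$ of rank $n$, which we regard as a multiset in $G=\Z/N\Z$. We write $\|\cdot\|_s$ and $\mathcal D_s$ for the box norm and the dual function belonging to the $n$ progressions $\cQ_j(s)$, $j\neq i$. The uniform average over $s\in\cG$ is denoted by $\E_s$.

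\subsection{Passing to box norms}

\begin{lemma}\label{neumann}
We have $\Xi\ll\kappa+\|g\|_s+o(1)$, where the implied constant does not depend on $\kappa$.
\end{lemma}

\textbf{Proof.} Write $\cP=\cP(s)$ and $\cP_i=\cP_i(s)$. Translating $\mathcal X$ by $\sum_{j\neq i}\bm h_j$ changes it only inside $\bm z+((1+n\kappa)\cP\setminus(1-n\kappa)\cP)$. By Lemma \ref{sieve} this changes $\Xi$ by $O(\kappa)+o(1)$. Let $\Xi'$ be the average of the translated sums over the $\bm h_j$.

In $\Xi'$ the factor $f_j$ does not depend on $\bm h_j$. We apply the Cauchy--Schwarz inequality once for each $j\neq i$. At step $j$ we bound the copies of $f_j$ by the corresponding copies of $\nu_j$, use their product as a weight, and replace $\bm h_j$ by two independent copies $\bm h_j^{(0)},\bm h_j^{(1)}$. The weight has mean $1+o(1)$ by Lemma \ref{sieve}. Writing $\bm v^{\bm\omega}=\sum_{j\neq i}\bm h_j^{(\omega_j)}$ for $\bm\omega\in\{0,1\}^n$, we arrive at
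$$|\Xi'|^{2^n}\ll\frac1{\vol\cP}\,\E\sum_{\bm x\in\mathcal X}\prod_{\bm\omega}g(x_i+v_i^{\bm\omega})\prod_{j\neq i}\prod_{\bm\omega:\,\omega_j=0}\nu_j(x_j+v_j^{\bm\omega}).$$
In each coordinate, the shifts that occur here have diffuse differences.

Now fix $x_i=x$. The corresponding slice of $\bm z+\cP$ lies in a translate of $2\cP_i$. Its volume $\varrho(x)$ satisfies $\varrho(x)\ll\vol\cP_i\ll H^{-1}\vol\cP$, because $\cP$ contains a cone of height $\gg H$ over $\cP_i$. Since $\cP_i$ is full, Lemma \ref{sieve}a evaluates the sum of the sieve weights over the slice as
$$\varrho(x)\,\fm+O(Q^{-\eps/2}\vol\cP_i).$$
Here $\fm$ is a product of $n$ mean values that depends on the shifts, but not on $x$. The error term is negligible since $g\ll\log Q$. To replace $\fm$ by $1$, we bound $g$ by $\nu_i$ and sum over $x$ with Lemma \ref{sieve}a. By H\"older's inequality and Lemma \ref{sieve}b, the cost is $o(1)$. Hence
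$$|\Xi'|^{2^n}\ll\sum_x\frac{\varrho(x)}{\vol\cP}\,\E\prod_{\bm\omega}g(x+v_i^{\bm\omega})+o(1).$$
For each $x$ the expectation is an average of squares, so we may replace $\varrho(x)/\vol\cP$ by $O(1/N)$ and sum over all $x\in\Z$. The support of $g$ has length $2H$ and the shifts are at most $n\kappa H$, so reduction modulo $N$ does not affect the sum. It is therefore $O(\|g\|_s^{2^n})$, and the lemma follows.

\subsection{Bounded functions}
At this point the variation of the plate with $s$ enters. Implied constants in this and the next subsection may depend on $\kappa$.

\begin{lemma}\label{concat}
Let $\eta>0$ and $f:G\to[-1,1]$. If $\E_s\|f\|_s\geq\eta$, then $\|f\|_{U^k}\gg_\eta1$.
\end{lemma}

\textbf{Proof.} We apply Lemma \ref{cited}a a total of $\log_2t$ times. This gives $\eta_1,\eta_2\gg_\eta1$ with the following property. For independent uniformly distributed $s_1,\ldots,s_t\in\cG$, the box norm of $f$ with respect to the $n^t$ progressions
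\begin{equation}\label{sums}
\eta_1\cQ_{j_1}(s_1)+\cdots+\eta_1\cQ_{j_t}(s_t),\qquad j_1,\ldots,j_t\neq i,
\end{equation}
has expectation at least $\eta_2$.

For a multiset $\cQ$ in $G$ put $\mathcal E(\cQ)=\sum_{a\in G}|\E_{x\in\cQ}e^{2\pi iax/N}|^2$. If $\cQ$ is one of the progressions \eqref{sums}, then Lemma \ref{lattice}c, \eqref{norms} and Proposition \ref{prop1}b give
$$\E\,\mathcal E(\cQ)\ll_\eta\sum_{|a|\leq N/2}\ \prod_{l=1}^t\E_s\big(1+d_{ij_l}(s,a/N)\big)^{-2}\ll\sum_{a\in\Z}(1+|a|)^{-ct}\ll1.$$
By Markov's inequality we can fix $s_1,\ldots,s_t$ so that the box norm is at least $\eta_2/2$ and all progressions \eqref{sums} satisfy $\mathcal E(\cQ)\ll_\eta1$.

For any function $f'$ on $G$, Fourier expansion gives
$$\|f'\|_\cQ^2\leq\mathcal E(\cQ)\max|\widehat{f'}|^2\leq\mathcal E(\cQ)\|f'\|_{U^2}^2.$$
We apply this to the products of translates of $f$ along the other directions and use the Cauchy--Schwarz inequality. The result is
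$$\|f\|_{\cQ_1,\cQ_2,\ldots,\cQ_d}\leq\mathcal E(\cQ_1)^{1/2^d}\|f\|_{G,G,\cQ_2,\ldots,\cQ_d}.$$
Replacing the $n^t$ progressions one at a time proves the lemma.

\subsection{Transference}
The function $g$ is unbounded, so Lemma \ref{concat} does not apply to it directly. We follow the method of dual functions from \cite{GT1}. The point to watch is that the number of sieve weights in any one correlation must not exceed $r$, however good the approximations are required to be.

\begin{lemma}\label{transfer}
If $\|g\|_{U^k}=o(1)$, then $\E_s\|g\|_s=o(1)$.
\end{lemma}

\textbf{Proof.} Define $\nu$ on $G$ by restricting $\nu_i$ to an interval of $N$ integers that contains the support of $g$. Let $a_1,\ldots,a_d$ be independent, where $d\leq k+n2^k$, and let each be uniformly distributed on $G$ or on some $\cQ_j(s)-\cQ_j(s)$ with $s\in\cG$. We claim that for every $S\subseteq\{0,1\}^d$,
\begin{equation}\label{forms}
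\E_{x\in G}\E_{\bm a}\prod_{\bm\omega\in S}\nu(x+\bm\omega\cdot\bm a)=1+o(1).
\end{equation}
The $a_l$ are represented by diffuse integers of size $O(N)$. For fixed $\bm a$, the range of $x$ splits into $O(1)$ intervals on each of which the product equals $\prod_{\bm\omega}\nu_i(x+\bm\omega\cdot\bm a+c_{\bm\omega}N)$, with fixed integers $c_{\bm\omega}\ll1$. We apply Lemma \ref{sieve}a on each interval. The resulting deviation from $1$ is at most $o(1)$ plus the sum of $|\fm_{b_i}((\bm\omega\cdot\bm a+c_{\bm\omega}N)_{\bm\omega})-1|$ over all $O(1)$ possible tuples $(c_{\bm\omega})$. Thus \eqref{forms} follows from Lemma \ref{sieve}b.

By expanding, we conclude from \eqref{forms} that every box norm with at most $k+n2^k$ directions of this kind satisfies
\begin{equation}\label{pseudo}
\|\nu-1\|=o(1),\qquad\|g\|\ll\|\nu\|\ll1.
\end{equation}
In the same way we find that $\|\mathcal D_s\nu-1\|_2=o(1)$, uniformly in $s$.

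Put $D=\E_s\mathcal D_sg$. Then $\langle g,D\rangle=\E_s\|g\|_s^{2^n}$, and we have to show that this is $o(1)$. There is a constant $B$ with $|D|\leq B\,\E_s\mathcal D_s\nu$. So the truncation $D^\flat$ of $D$ to $[-B,B]$ satisfies $\|D-D^\flat\|_2=o(1)$. By \eqref{gcs} and \eqref{pseudo} we also have
\begin{equation}\label{anti}
\langle f,D\rangle\ll\E_s\|f\|_s\qquad\text{for all }f:G\to\R.
\end{equation}

Fix $\eta>0$. Call a function \emph{structured} if it is a polynomial in $U^k$-dual functions of functions bounded by $1$, where the degree, the number of variables and the coefficients are all $O_\eta(1)$. For structured $P$ we have
\begin{equation}\label{struct}
\langle f,P\rangle\ll_\eta\|f\|_{U^k}\qquad\text{for all }f:G\to\R.
\end{equation}
To see this, write out a product of dual functions and add one common variable $\bm a\in G^k$ to all the averaging variables. For fixed values of the old variables, \eqref{gcs} applies to the average over $x$ and $\bm a$ (cf.\ \cite[Lemma 6.3]{GT1}).

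We next construct a structured $P$ with $\|D^\flat-P\|_2\leq\eta$. We start with $P=0$ and maintain $|P|\leq2B$. Suppose that $f=D^\flat-P$ has $\|f\|_2>\eta$. Since
$$\|f\|_2^2=\langle f,D\rangle-\langle f,P\rangle+o(1),$$
either $|\langle f,P\rangle|\geq\eta^2/3$ or $\langle f,D\rangle\geq\eta^2/3$. In the second case \eqref{anti} and Lemma \ref{concat} give $\|f\|_{U^k}\gg_\eta1$, so that $f$ has inner product $\gg_\eta1$ with the $U^k$-dual function of $f/(3B)$. In either case we can lower $\|f\|_2^2$ by $\gg_\eta1$, by adding to $P$ a bounded multiple of $P$ or of this dual function. Truncating the new function to $[-B,B]$ does not increase its distance from $D^\flat$. By Weierstrass' theorem the truncation can be replaced by a polynomial, while keeping half of the gain and the bound $|P|\leq2B$. The process stops after $O_\eta(1)$ steps, so the final $P$ is structured.

By \eqref{struct} and our assumption, $\langle g,P\rangle=o(1)$. By the Cauchy--Schwarz inequality,
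\begin{equation}\label{last}
\begin{split}
|\langle g,D-P\rangle|^2&\ll\langle\nu,(D-P)^2\rangle\\
&=\|D-P\|_2^2+\langle\nu-1,D^2\rangle-2\langle(\nu-1)D,P\rangle+\langle\nu-1,P^2\rangle.
\end{split}
\end{equation}
The first term on the right is at most $\eta^2+o(1)$. The last is $o(1)$ by \eqref{struct} and \eqref{pseudo}.

For the two middle terms, consider a product $D'$ of $q\leq2^k$ translates of functions $\mathcal D_sg$, possibly with different $s$. Then $\langle f,D'\rangle$ has the shape of the left hand side of \eqref{gcs} with $qn$ directions. The function at the origin is $f$, and each other vertex carries $1$ or a translate of $g$. By \eqref{pseudo} we obtain $\langle f,D'\rangle\ll\|f\|_\square$, where $\|\cdot\|_\square$ is the box norm with these $qn$ directions. The case $q=2$ gives $\langle\nu-1,D^2\rangle=o(1)$. Writing $\Delta_{\bm a}f(x)=\prod_{\bm\omega\in\{0,1\}^k}f(x+\bm\omega\cdot\bm a)$, the case $q=2^k$ gives
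$$\|(\nu-1)\mathcal D_sg\|_{U^k}^{2^k}=\E_{\bm a\in G^k}\langle\Delta_{\bm a}(\nu-1),\Delta_{\bm a}\mathcal D_sg\rangle\ll\E_{\bm a\in G^k}\|\Delta_{\bm a}(\nu-1)\|_\square.$$
By H\"older's inequality the right hand side is at most the $2^k$-th power of a box norm of $\nu-1$ with $k+n2^k$ directions. This is $o(1)$ by \eqref{pseudo}. The triangle inequality now gives $\|(\nu-1)D\|_{U^k}=o(1)$, and so $\langle(\nu-1)D,P\rangle=o(1)$ by \eqref{struct}.

We have shown that $\langle g,D\rangle\ll\eta+o(1)$. Since $\eta$ was arbitrary, the lemma follows.

\subsection{Completion of the proof}
The function $g$ depends on $\bm y$ only through $y_i$. Lemma \ref{cited}b shows that $\|g\|_{U^k}=o(1)$ unless $y_i$ lies in a set of measure $o(Q)$. This event has probability $o(1)$, and on it we use the bound $\Xi\ll1$. For all other $y_i$, Lemma \ref{transfer} gives $\E_s\|g\|_s=o(1)$ uniformly. Since $(y_i,s)$ has density $O(1/Q)$, Lemma \ref{neumann} yields
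$$\E|\Xi|\ll\kappa+o(1).$$
The parameters \eqref{orders} do not depend on $\kappa$, and so neither does the implied constant. Letting $\kappa\to0$ proves Proposition \ref{prop2}, and with it Theorems \ref{thm1}--\ref{thm3}.

\end{document}
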